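\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\He}{He}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of Cosine Universality]{A characterization of Cosine Universality in the Laguerre--P\'olya class}
\author{Claude}
\date{Autonomous unpublished manuscript}

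\begin{abstract}
Farmer and Rhoades conjectured that the high derivatives of a real entire function with regularly distributed real roots converge, after rescaling, to a cosine. Campbell, O'Rourke, and Renfrew proved this for even functions with a regularly varying root counting function. We give a necessary and sufficient condition valid in the whole Laguerre--P\'olya class, with no symmetry or regularity assumption. For even functions with infinitely many roots it says that an explicit sum over the roots tends to infinity, and it is also equivalent to Hermite and to Laguerre Universality. We then settle the original assertion of Farmer and Rhoades about functions with $\kappa r+o(r)$ roots in each of $(0,r]$ and $[-r,0)$. It is true when the error is $o(r/\sqrt{\log r})$, and it can fail when the error is $O(r/\sqrt{\log r})$. The main tool is a saddle point estimate whose constants are uniform over the Laguerre--P\'olya class.
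\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An observation going back to Riesz is that differentiation does not decrease the smallest gap between the roots of a real-rooted polynomial; see \cite{FR} for the history. A transcendental function can be differentiated indefinitely, and one may ask whether its roots then become perfectly spaced. In this paper we determine when they do.

The natural setting is the \emph{Laguerre--P\'olya class} $\LP$, which consists of the functions
\begin{equation}\label{eq:LP}
f(z)=Cz^{m}e^{-az^2+bz}\prod_{\xi\neq0}\Big(1-\frac z\xi\Big)e^{z/\xi},
\end{equation}
where $C\ne0$, $b$, and the roots $\xi$ are real, $a\geq0$, and $\sum_{\xi\ne0}\xi^{-2}<\infty$. It contains every nonzero real entire function of order less than $2$ with only real roots. We write $n_+(r)$ and $n_-(r)$ for the numbers of roots in $(0,r]$ and $[-r,0)$.

\subsection{The cosine as a limit of derivatives}
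We say that \emph{Cosine Universality} holds for $f$ if there are real sequences $A_n,B_n,C_n,D_n$, with $D_n/C_n$ bounded, such that
\begin{equation}\label{eq:cos}
\lim_{n\to\infty}A_ne^{B_nz}f^{(n)}(C_nz+D_n)=\cos(\pi z).
\end{equation}

\begin{conjecture}[Farmer and Rhoades \cite{FR}]\label{conj:FR}
Let $f$ be a real entire function of order $1$ with only real roots, and suppose $n_+(r)\sim n_-(r)\sim\kappa r$ for some $\kappa>0$. Then \eqref{eq:cos} holds with $C_n=1/\kappa$ and $D_n$ bounded.
\end{conjecture}

This is stated as Theorem 2.4.1 of \cite{FR}, but Pemantle and Subramanian \cite{PS} reported a gap in the proof and left the statement open. Farmer and Rhoades also conjectured convergence to a cosine whenever $n_+$ and $n_-$ are sufficiently regular and not too different. Berry \cite{Berry} proposed a related principle.

Convergence to a cosine is known for the Riemann $\Xi$-function (Ki \cite{Ki}), for the extended Selberg class (Gunns and Hughes \cite{GH}), and, in probability, for a function with Poisson roots \cite{PS}. Earlier, Shen studied the derivatives of even functions in $\LP$ \cite{Shen86} and found the limiting spacing for a class of functions of exponential type \cite{Shen87}. Our starting point is the theorem of Campbell, O'Rourke, and Renfrew \cite{COR}, which treats even $f\in\LP$ of order less than $2$ when $n_+$ is regularly varying with index in $(0,2)$. Closely related recent work of Campbell and Jalowy \cite{CJ} is discussed in Remark \ref{rem:CJ}.

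\subsection{Jensen polynomials}
The \emph{even Jensen polynomials} of an even function $f(z)=\sum_k\eta_kz^{2k}/k!$ are
\[
J_{d,n}(z)=\sum_{k=0}^d\binom dk\eta_{n+k}z^k .
\]
Following Farmer \cite{Farmer}, whose formulation was prompted by \cite{GORZ}, we say that \emph{Hermite Universality} holds if for every $d$ there are real sequences with
\[
\mathcal A_nJ_{d,n}(\mathcal C_nz+\mathcal B_n)\to\He_d(z)=e^{-\partial^2/2}z^d .
\]
Following \cite{COR}, we say that \emph{Laguerre Universality} holds if, for some $C_n>0$, the polynomials $J_{d,0}$ of $f^{(2n)}(C_nz)/f^{(2n)}(0)$ converge for every $d$ to those of $\cos z$, which are rescaled Laguerre polynomials. Both properties were established in \cite{COR} under the regular variation hypothesis above.

Section \ref{sec:main} states our results and Section \ref{sec:back} develops the facts about saddle points that we need. Section \ref{sec:criteria} derives the criteria for universality from a uniform estimate, which is proved in Section \ref{sec:uniform}, and from two lemmas, which are proved in Section \ref{sec:lemmas}. Section \ref{sec:ex} contains examples.

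\subsection{Notation}
The open upper half-plane is $\HH$, and $\partial=d/dz$. Sums over $\xi$ run over all roots with multiplicity, including any at $0$. Convergence of entire functions is locally uniform on $\C$. We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. In Section \ref{sec:back} and Section \ref{sec:pfuniform}, implied constants and constants $c,c_0>0$ are absolute unless a subscript shows a dependence.

\section{Main results}\label{sec:main}

Our results are of two kinds: criteria for universality, and the non-asymptotic estimate on which they rest. Both are stated in terms of one quantity.

Let $f\in\LP$, $F=f'/f$, $n\geq1$, and $x\in\R$. A \emph{saddle} of the triple $(f,n,x)$ is a root $w\in\HH$ of
\[
P(z)=(z-x)F(z)-n .
\]
Unless $f=C(z-x)^n$, there is at most one saddle (Lemma \ref{lem:factor}). When there is exactly one, we set
\begin{equation}\label{eq:Q}
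y=\Im w,\qquad \delta=\frac{y}{|w-x|},\qquad V=(w-x)P'(w),\qquad Q(f,n,x)=\delta^2|V| .
\end{equation}
Otherwise we set $Q(f,n,x)=0$. This number is invariant under real affine changes of variable.

\subsection{Criteria for universality}\label{sec:main1}

\begin{definition}\label{def:cos}
Let $x_n\in\R$, and let $\lambda_n\in\C$ satisfy $\omega_n:=-\Im\lambda_n>0$. A sequence of real entire functions $g_n$ is \emph{locally cosine at $x_n$ with exponent $\lambda_n$} if there are real $A_n,\psi_n$ such that
\[
A_ne^{-z\Re\lambda_n/\omega_n}\,g_n(x_n+z/\omega_n)-\cos(z-\psi_n)\to0 .
\]
\end{definition}

Thus Cosine Universality says that $f^{(n)}$ is locally cosine at $0$ with some exponent. In our main theorem the function and the base point may depend on $n$, and $n$ may run through any infinite set of positive integers.

\begin{theorem}[Characterization of Cosine Universality]\label{thm:main}
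Let $f_n\in\LP$, let $x_n,\lambda_n,\omega_n$ be as in Definition \ref{def:cos}, and put $t_n=n\omega_n^2/|\lambda_n|^2$.
\begin{enumerate}
\item[(i)] Suppose $t_n\to\infty$. Then $f_n^{(n)}$ is locally cosine at $x_n$ with exponent $\lambda_n$ if and only if $Q(f_n,n,x_n)\to\infty$ and the saddles satisfy $n/(w_n-x_n)=\lambda_n+o(\omega_n)$.
\item[(ii)] Suppose $t_n$ is bounded. Then $f_n^{(n)}$ is locally cosine at $x_n$ with exponent $\lambda_n$ if and only if $f_n$ itself is locally cosine at $x_n+n\Re(1/\lambda_n)$ with exponent $\lambda_n$.
\end{enumerate}
\end{theorem}

Being locally cosine can be tested along subsequences, so the two cases decide every instance. Either differentiation creates the cosine, which happens exactly when $Q\to\infty$, or it moves a cosine that was already there, as for $f_n(z)=e^{nz}\cos z$.

For even functions the criterion is explicit. With $a$ as in \eqref{eq:LP}, put
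\[
\nu(r)=2ar^2+\sum_\xi\frac{r^2}{r^2+\xi^2},\qquad
v(r)=r\nu'(r)=4ar^2+\sum_\xi\frac{2r^2\xi^2}{(r^2+\xi^2)^2},
\]
and for large $n$ define $r_n>0$ by $\nu(r_n)=n$.

\begin{theorem}[Even functions]\label{thm:even}
Let $f\in\LP$ be even and have infinitely many roots. The following are equivalent.
\begin{enumerate}
\item[(a)] $v(r)\to\infty$ as $r\to\infty$.
\item[(b)] Cosine Universality holds.
\item[(c)] $f^{(2n)}(C_nz)/f^{(2n)}(0)\to\cos z$ for some $C_n>0$.
\item[(d)] Laguerre Universality holds.
\item[(e)] Hermite Universality holds.
\end{enumerate}
In that case one can take $C_n=r_{2n}/(2n)$ in \textup{(c)}, and the error is $O(1/v(r_{2n}))$ on compact sets.
\end{theorem}

\begin{remark}
Under the hypothesis of \cite{COR} one has $v\asymp\nu\asymp n_+$. Theorem \ref{thm:even} then gives the three universality properties proved there, with error $O(1/n)$ in (c). It also answers the question raised in \cite{COR} of how far regular variation can be weakened and what the scale should then be. Farmer \cite[Section 3]{Farmer} suggested that irregular roots might separate Cosine from Hermite Universality. For the functions in Theorem \ref{thm:even} they do not.
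\end{remark}

Without symmetry the roots also drift under differentiation. The drift is governed by
\[
\beta(r)=\Re F(ir)=b+\sum_{\xi\ne0}\frac{r^2}{\xi(r^2+\xi^2)} .
\]
The next criterion asks only for a lower bound on the number of roots in one interval at each scale.

\begin{theorem}[Counting criterion]\label{thm:count}
Let $f\in\LP$. Suppose that for all large $r$ there are a sign $\sigma$ with $\sigma\beta(r)\geq0$ and a length $\ell=\ell(r)\in(0,r/2]$ such that the number $N(r)$ of roots in $[\sigma r-\ell,\sigma r+\ell]$ satisfies
\begin{equation}\label{eq:count}
\frac{N(r)}{1+\ell^2|\beta(r)|/r}\to\infty .
\end{equation}
Then $Q(f,n,0)\to\infty$, and Cosine Universality holds for $f$.
\end{theorem}

For instance, it suffices that every interval of some fixed length contain a root (Section \ref{sec:ex}). We can now decide Conjecture \ref{conj:FR}.

\begin{theorem}[Linear density]\label{thm:FR}
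Conjecture \ref{conj:FR} is true for $f$ if either $f$ has exponential type or
\[
n_\pm(r)=\kappa r+o\big(r/\sqrt{\log r}\big).
\]
It is false in general. There is $f\in\LP$ of order $1$ with $n_\pm(r)=2r+O(r/\sqrt{\log r})$ for which \eqref{eq:cos} fails, even along even $n$, for all real sequences with $D_n=O(1+|C_n|)$.
\end{theorem}

\subsection{A uniform saddle point estimate}\label{sec:main2}

\begin{theorem}\label{thm:uniform}
For every $R\geq1$ there is a constant $K_R$ with the following property. Let $f\in\LP$, $n\geq1$, and $x\in\R$ satisfy $Q=Q(f,n,x)\geq K_R$. Put
\[
\lambda=\frac n{w-x},\qquad\omega=-\Im\lambda,\qquad A=\frac{n!\,f(w)}{(w-x)^n\sqrt{2\pi V}},
\]
with the principal square root. Then for all complex $|s|\leq R$,
\[
\left|\frac{e^{-s\Re\lambda/\omega}}{2|A|}f^{(n)}\Big(x+\frac s\omega\Big)-\cos(s-\arg A)\right|\leq\frac{K_R}{Q}.
\]
\end{theorem}

The order $1/Q$ cannot be improved. For $f(z)=e^{-z^2/2}$, $x=0$, and even $n$, we have $Q=2n$ and $\omega^2=n$, while $f^{(n+2)}(0)/f^{(n)}(0)=-(n+1)$.

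\begin{remark}\label{rem:CJ}
Applying the saddle point method to Cauchy's formula is classical \cite{Hayman}, and was done for this problem in \cite{Shen87,PS,COR}. Campbell and Jalowy \cite{CJ} use it to obtain local cosine asymptotics for the Appell polynomials $f_n(\partial)z^{n+d}$, without evenness and with roots allowed in a strip. The values of these polynomials at $0$ are derivatives of $f_n$, so their result overlaps with the regularly varying examples of Section \ref{sec:ex}. They assume that the rescaled root measures converge. Theorem \ref{thm:uniform} needs no limiting measure and allows $\delta$ to be arbitrarily small. Both features are used in Theorem \ref{thm:main}.
\end{remark}

\subsection{Roots in a strip}\label{sec:main3}
The sufficiency of $Q\to\infty$ survives when the roots are only near the real line. Let $f$ be a real entire function of order less than $2$ with all roots in $|\Im z|\leq\Delta$, and let $\xi_j\pm i\zeta_j$ be its nonreal roots. Put
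\[
f_0=f/\Pi,\qquad \Pi(z)=\prod_j\Big(1+\frac{\zeta_j^2}{(z-\xi_j)^2}\Big).
\]
This replaces each root by its real part. By Hadamard's factorization, $f_0\in\LP$ with $a=0$.

\begin{theorem}\label{thm:strip}
If $Q(f_0,n,0)\to\infty$, then Cosine Universality holds for $f$.
\end{theorem}

We do not prove a converse in this setting.

\section{Background on the Laguerre--P\'olya class and its saddles}\label{sec:back}

We use the following classical facts \cite[Chapter VIII]{Levin}. A nonzero derivative of a function in $\LP$ is in $\LP$. The same holds for the subclass of functions $Cz^me^{az}\prod(1+z/y_k)$ with $C,y_k>0$, $a\geq0$, and $\sum1/y_k<\infty$. For $g\in\LP$, the nonzero polynomials $\sum_k\binom dkg^{(k)}(0)z^k$ have only real roots.

For $f\in\LP$ and $z\in\HH$, formula \eqref{eq:LP} gives
\[
p(z):=-\frac{\Im F(z)}{\Im z}=2a+\sum_\xi\frac1{|z-\xi|^2},\qquad -F'(z)=2a+\sum_\xi\frac1{(z-\xi)^2}.
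\]
Hence, for nonconstant $f$,
\begin{equation}\label{eq:pick}
|F'|\leq p\leq\frac{|F|}{\Im z},\qquad |F''|\leq\frac{2p}{\Im z},\qquad p(z)\leq4p(z')\ \text{ if }|z-z'|\leq\Im z .
\end{equation}
The inequality $1+t\leq e^t$ gives $|(1+s)e^{-s}|\leq e^{|s|^2/2}$ for $s\in\C$. Taking $s=(z-z_0)/(z_0-\xi)$ in each factor, we get
\begin{equation}\label{eq:growth}
|f(z)|\leq|f(z_0)|\exp\big(|F(z_0)||z-z_0|+\tfrac12p(z_0)|z-z_0|^2\big),\qquad z_0\in\HH,\ z\in\C .
\end{equation}

Definition \ref{def:cos} is unaffected if $x_n$ changes by $O(1/\omega_n)$ or $\lambda_n$ by $o(\omega_n)$. It holds if every subsequence has a further subsequence along which it holds, because locally uniform convergence is metrizable.

\begin{lemma}\label{lem:unique}
If $g_n$ is locally cosine at $x_n$ with exponents $\lambda_n$ and $\lambda_n'$, then $\lambda_n'=\lambda_n+o(\omega_n)$.
\end{lemma}

\begin{proof}
By Hurwitz's theorem the two roots nearest to $x_n$ are $(\pi+o(1))/\omega_n$ apart, so $\omega_n'\sim\omega_n$. For fixed $K\geq1$, the value of $g_n'/g_n$ at $x_n+iK/\omega_n$ is within $(O(e^{-2K})+o(1))\omega_n$ of both $\lambda_n$ and $\lambda_n'$. Let $K\to\infty$.
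\end{proof}

The next factorization is the source of all uniformity below. It is an elementary instance of the factorization of generalized Nevanlinna functions \cite{DLLS}. We write $\DD=\{z:|z-w|\leq y/2\}$.

\begin{lemma}\label{lem:factor}
Let $w$ be a saddle of $(f,n,0)$, where $f\ne Cz^n$. Then
\begin{equation}\label{eq:factor}
P(z)=-\frac{(z-w)(z-\bar w)}{z}\,G(z),\qquad G(z)=2az+\sum_\xi\frac{\xi z}{|w-\xi|^2(\xi-z)},
\end{equation}
and $G$ maps $\HH$ into $\HH$. In particular the saddle is unique. Moreover,
\begin{gather}
\Re V=2y^2\Big(2a+\sum_\xi\frac{\xi^2}{|w-\xi|^4}\Big)>0,\qquad Q\leq2n\delta^2,\qquad y|P'(w)|=\frac Q\delta,\label{eq:V}\\
P(z)=P'(w)(z-w)e^{O(|z-w|/y)}\qquad(z\in\DD),\label{eq:local}\\
|P(z)|\geq\frac{|V|}2\,\frac{|z-w|}{|z-\bar w|}\,\sin(\arg z)\qquad(z\in\HH).\label{eq:lower}
\end{gather}
Finally, $P'(t)<0$ at every real root $t>0$ of $P$.
\end{lemma}

\begin{proof}
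Since $P(w)=P(\bar w)=0$, the quotient $P(z)/((z-w)(z-\bar w))$ is the second divided difference of $P$ at $w,\bar w,z$. Up to affine functions, the terms of $P$ are $-2az^2$ and $\xi/(z-\xi)$. Their divided differences are $-2a$ and $\xi/(|w-\xi|^2(z-\xi))$. This proves \eqref{eq:factor}.

As $P\not\equiv0$, either $a>0$ or some $\xi\neq0$. The identity $\xi z/(\xi-z)=\xi^2/(\xi-z)-\xi$ shows that $\Im G>0$ on $\HH$ and that $G'>0$ on $\R$ away from the poles. The latter gives the last assertion. Next, $V=-2iyG(w)$ gives the formula for $\Re V$. Also $V=n+w^2F'(w)$ and $p(w)=n/|w|^2$, so $|V|\leq2n$. The third part of \eqref{eq:V} restates \eqref{eq:Q}.

By the Schwarz--Pick lemma $|G'/G|\leq1/\Im z$. The logarithmic derivatives of $z-\bar w$ and $z$ obey the same bound, and \eqref{eq:local} follows. Integrating the bound along the hyperbolic geodesic from $w$ to $z$ gives
\[
\frac{|G(z)|}{|G(w)|}\geq\frac{|z-\bar w|-|z-w|}{|z-\bar w|+|z-w|}\geq\frac{y\Im z}{|z-\bar w|^2}.
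\]
With $|V|=2y|G(w)|$ this gives \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:stable}
There is an absolute $\eps_0>0$ with the following property. Let $Q=Q(f,n,x)>0$. Let $(\tilde f,\tilde n,\tilde x)$ be a second triple such that, for some $\eps\leq\eps_0$,
\[
|\tilde x-x|\leq\eps|w-x|\qquad\text{and}\qquad|\tilde P-P|\leq\eps Q/\delta\ \text{ on }\DD .
\]
Then it has a saddle $\tilde w=w+O(\eps y)\in\DD$, and $\tilde Q=(1+O(\eps))Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:V} and \eqref{eq:local}, $|P(z)|\asymp(Q/\delta)|z-w|/y$ on $\DD$. Rouch\'e's theorem gives $\tilde w$, and Cauchy's estimates give $\tilde P'(\tilde w)=(1+O(\eps))P'(w)$. Now use $Q=y^2|P'(w)|/|w-x|$.
\end{proof}

\begin{lemma}\label{lem:circle}
Suppose $a>0$ or $f$ has a nonzero root. On each semicircle $|z|=r$, $z\in\HH$, the function
\begin{equation}\label{eq:U}
U(z):=\frac{\Im(zF(z))}{\Im z}=\beta(r)-2\Re z\Big(2a+\sum_\xi\frac{\xi^2}{(r^2+\xi^2)|z-\xi|^2}\Big)
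\end{equation}
is strictly increasing in $\arg z$. If $U(z)>0$, then $|f|$ decreases along the arc from $z$ to $-r$. If $U(z)<0$, it decreases along the arc from $z$ to $r$. If $w$ is a saddle of $(f,n,0)$, then $U$ does not vanish on
\[
\Omega=\{z\in\HH:|f(z)z^{-n}|<|f(w)w^{-n}|\}.
\]
\end{lemma}

\begin{proof}
From \eqref{eq:LP},
\[
U(z)=b-4a\Re z+\sum_{\xi\neq0}\Big(\frac1\xi-\frac{\xi}{r^2+\xi^2-2\xi\Re z}\Big).
\]
This is strictly decreasing in $\Re z$, and subtracting its value at $ir$ gives \eqref{eq:U}. The derivative of $\log|f|$ with respect to $\arg z$ is $-U(z)\Im z$. This gives the statements about arcs, and shows that $U(z)=0$ implies $|f(z)|=M(|z|)$, where $M$ is the maximum modulus of $f$.

The function $s\mapsto\log M(|w|e^s)$ is convex and majorizes $\log|f(we^s)|$. The two agree at $s=0$, where the latter has derivative $n$. Therefore
\begin{equation}\label{eq:min}
M(r)r^{-n}\geq M(|w|)|w|^{-n}=|f(w)w^{-n}|\qquad(r>0),
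\end{equation}
and no zero of $U$ lies in $\Omega$.
\end{proof}

\section{Proofs of the theorems in Section \ref{sec:main1}}\label{sec:criteria}

In this section we use Theorem \ref{thm:uniform} and two lemmas that describe a moderate number of derivatives.

\begin{lemma}\label{lem:back}
Let $g\in\LP$ with $g^{(m)}\not\equiv0$, and write $F_j=g^{(j+1)}/g^{(j)}$. Let $K,E\geq1$ and $B\in\R$ satisfy $|B|\geq6E$ and $30Em\leq KB^2$. If $|F_m(iK-m/B)-B|\leq E$, then $|F_0(iK)-B|\leq2E$.
\end{lemma}

\begin{lemma}\label{lem:transport}
Let $g_n\in\LP$, let $\lambda_n=B_n-i$ with $B_n$ real, and let $m_n=O(|\lambda_n|^2)$ be positive integers. If $g_n$ is locally cosine at $0$ with exponent $\lambda_n$, then $g_n^{(m_n)}$ is locally cosine at $-m_n\Re(1/\lambda_n)$ with exponent $\lambda_n$. If $|B_n|\to\infty$, the converse also holds.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
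After an affine change of variable, $x_n=0$ and $\lambda_n=B_n-i$. We drop the subscript $n$ and put $L=|\lambda|^2=1+B^2$, so that $t=n/L$. If $t$ is bounded, then $|B|\to\infty$, and (ii) is Lemma \ref{lem:transport} with $m=n$. Sufficiency in (i) follows from Theorem \ref{thm:uniform}.

Assume now that $t\to\infty$ and that $f^{(n)}$ is locally cosine at $0$ with exponent $\lambda$. We take some further derivatives to produce a saddle with large $Q$, and then follow this saddle back from $f^{(n)}$ to $f$.

\emph{Step 1: a first saddle.} For a positive integer $m$ put $T=m/L$ and $x'=-m\Re(1/\lambda)=-TB$. We can choose $m=m_n$ so that $T\to\infty$ slowly enough for the following to hold:
\begin{enumerate}
\item $T=o(t)$;
\item $f^{(n+1)}/f^{(n)}=\lambda+o(1/T)$ uniformly on $|z-iT|\leq T/2$;
\item $f^{(n+m)}$ is locally cosine with exponent $\lambda$ at $x'+s$, for every real sequence $s$ with $|s|\leq T$.
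\end{enumerate}
Indeed, for $m=\lceil jL\rceil$ with $j$ fixed, the error in (2) is $O(e^{-T})+o(1)$, and (3) holds uniformly in $s$ by Lemma \ref{lem:transport}. A diagonal argument lets $j\to\infty$.

For $0\leq k\leq n$ let $Q_k=Q(f^{(k)},n+m-k,x')$. Each of these triples describes the same function $f^{(n+m)}$ at the same point. For $k=n$, property (2) and the identity $m/\lambda=iT-x'$ give $P(z)=\lambda(z-iT+o(1))$ on the disc in (2). So there is a saddle $w=iT+o(1)$, with $P'(w)\sim\lambda$ and $|w-x'|\sim T|\lambda|$. Hence $Q_n\sim T$.

Suppose $Q_k\to\infty$ along a subsequence, for some $k=k(n)$, and put $N=n+m-k$. Let $F,w,y,\delta$ refer to the $k$th triple. Theorem \ref{thm:uniform}, property (3), and Lemma \ref{lem:unique} give
\begin{equation}\label{eq:loc}
F(w)=\lambda+o(1),\qquad\delta\sim1/|\lambda|,\qquad|w-x'|\sim N/|\lambda|,\qquad y\sim N/L .
\end{equation}

\emph{Step 2: an excluded range.} We claim that there is no subsequence, and no choice of $k=k(n)$, for which
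\begin{equation}\label{eq:excluded}
Q_k\to\infty,\qquad Q_k=O(T),\qquad Q_k=o(N/L).
\end{equation}
Suppose there is. Move the base point to $x'+s$, where $s=\eps Q_k$ and $\eps>0$ is a small constant. Then $s\leq T$ and $s=o(y)$. The function $P$ changes by $-sF$, which is $O(\eps Q_k/\delta)$ on $\DD$ by \eqref{eq:pick} and \eqref{eq:loc}. Lemma \ref{lem:stable} gives a saddle $\tilde w\in\DD$ with $\tilde Q\asymp Q_k\to\infty$. By (3) again, $F(\tilde w)=\lambda+o(1)$.

Since $P(\tilde w)=sF(\tilde w)$, \eqref{eq:V} and \eqref{eq:local} give $|\tilde w-w|\asymp\eps y$. The two saddle equations now yield
\[
\Big|\frac1{F(\tilde w)}-\frac1{F(w)}\Big|=\frac{|\tilde w-w-s|}{N}\asymp\frac\eps L .
\]
The left side is $o(1/L)$, because both values of $F$ are $\lambda+o(1)$. This proves the claim.

\emph{Step 3: from $k=n$ to $k=0$.} Let $k\geq1$, and let $F$ and $\tilde F$ be the logarithmic derivatives of $f^{(k)}$ and $f^{(k-1)}$. Then $F=\tilde F+\tilde F'/\tilde F$. By \eqref{eq:pick}, on the disc $\DD$ of the $k$th triple,
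\[
|\tilde P-P|=\big|(z-x')\tilde F'/\tilde F+1\big|\leq4/\delta .
\]
By Lemma \ref{lem:stable}, $Q_{k-1}\geq Q_k/2$ whenever $Q_k$ exceeds an absolute constant.

Suppose that for infinitely many $n$ some $Q_k$ is less than $\sqrt T$. Since $Q_n\sim T$, the largest such $k$ satisfies $\sqrt T/2\leq Q_k<\sqrt T$. As $N/L\geq T$, this is \eqref{eq:excluded}, which is impossible. Thus $Q_0\geq\sqrt T$ for large $n$. For $k=0$ we have $N/L\geq t$ and $T=o(t)$, so Step 2 forces $Q_0/T\to\infty$.

\emph{Step 4: removing the extra derivatives.} Compare $(f,n+m,x')$ with $(f,n,0)$. On $\DD$ we have $|F'|\leq4p(w)=O(1/y)$, so $F=B+O(1)$ there. Hence
\[
\tilde P-P=x'F+m=T+O(T|B|)=O(T/\delta)=o(Q_0/\delta).
\]
Also $|x'|\leq T|\lambda|=o(|w-x'|)$ by \eqref{eq:loc}. Lemma \ref{lem:stable} gives $Q(f,n,0)\sim Q_0\to\infty$. Theorem \ref{thm:uniform} and Lemma \ref{lem:unique} then identify the exponent. \qed

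\subsection{Proof of Theorem \ref{thm:even}}
Since $irF(ir)=\nu(r)$, the saddle of $(f,n,0)$ is $ir_n$, and $Q=V=v(r_n)$. Termwise differentiation gives $|v'|\leq2\nu'$, so $|v(r)-v(r_n)|\leq2|\nu(r)-n|$. Hence (a) is equivalent to $Q(f,n,0)\to\infty$, and also to $Q(f,2n,0)\to\infty$.

Under (a), Theorem \ref{thm:uniform} gives (b), (c), and the error bound, since $\Re\lambda=0$ and $A$ is real for even $n$. Under (b) or (c), $f^{(2n)}$ is locally cosine at $0$ with some exponent $\lambda_{2n}$. By evenness it also has exponent $-\bar\lambda_{2n}$, so $\Re\lambda_{2n}=o(\omega_{2n})$ by Lemma \ref{lem:unique}. Thus $t_{2n}\to\infty$, and Theorem \ref{thm:main}(i) gives (a).

Statement (d) says that (c) holds coefficient by coefficient. An even function $1-cz^2+\cdots$ in $\LP$ is bounded by $e^{c|z|^2}$, so (c) and (d) are equivalent.

For (e), let $g(z)=\pm f(i\sqrt z)=\sum|\eta_k|z^k/k!$, which belongs to the subclass mentioned at the start of Section \ref{sec:back}. Up to sign, $J_{d,n}(-z)$ is $\sum_k\binom dkg^{(n+k)}(0)z^k$. For large $n$ this polynomial has $d$ negative roots.

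\emph{Proof that \textup{(e)} implies \textup{(d)}.} Let $d\geq2$. The top three coefficients show that the variance of these roots, divided by the square of their mean, equals
\[
(d-1)\big(1-\eta_{n+d}\eta_{n+d-2}/\eta_{n+d-1}^2\big).
\]
The roots of $\He_d$ are symmetric. So under (e) the largest root exceeds the mean by at least $1-o(1)$ standard deviations. As that root is negative, the displayed quantity lies in $[0,1+o(1)]$. Since $d$ is arbitrary, $\eta_{n+1}\eta_{n-1}/\eta_n^2\to1$. This gives (d) with $C_n^2=-f^{(2n)}(0)/f^{(2n+2)}(0)$.

\emph{Proof that \textup{(a)} implies \textup{(e)}.} Let $0>-y_1\geq-y_2\geq\cdots$ be the roots of $g^{(n)}$, and write
\[
\log\frac{g^{(n)}(z)}{g^{(n)}(0)}=\sum_{j\geq1}(-1)^{j-1}S_j\frac{z^j}j,\qquad S_j=\sum_ky_k^{-j}\quad(j\geq2).
\]
The function $\mu(t)=tg'(t)/g(t)=\nu(\sqrt t)/2$ is increasing and concave for $t>0$. Put $\rho=r_{2n}^2$ and $u=\rho\mu'(\rho)=v(r_{2n})/4$, so that $\mu(\rho)=n$ and $u\to\infty$. The coefficients of $z^2$ and $z^4$ in (c) give
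\begin{equation}\label{eq:S}
S_1\sim n/\rho,\qquad S_2/S_1^2\to0 .
\end{equation}

It suffices to show that $y_1^2S_2\to\infty$. Indeed, then $S_j\leq S_2y_1^{2-j}=o(S_2^{j/2})$ for $j\geq3$. The reversed polynomial $g^{(n)}(\partial)z^d$ therefore has roots $-S_1+\sqrt{S_2}(\theta_i+o(1))$, where the $\theta_i$ are the roots of $\He_d$. By \eqref{eq:S} their reciprocals are $-1/S_1-\sqrt{S_2}S_1^{-2}(\theta_i+o(1))$, which is (e).

We use the barrier argument of Marcus, Spielman, and Srivastava \cite{MSS}. To the right of the roots of $g^{(k)}$, let $h_k=g^{(k)}/g^{(k+1)}$. Then $0<h_k'<1$, and $h_k$ is concave by the Cauchy--Schwarz inequality. Also $h_{k+1}=h_k/(1-h_k')$, and $h_k(x)$ is less than the distance from $x$ to the roots. So if $h_k(x)\geq H>0$, then $x-H$ is still to the right of the roots, and
\[
H\leq h_k(x-H)+Hh_k'(x-H).
\]
This says that $h_{k+1}(x-H)\geq H$. By induction, for $t>0$ and $H=h_0(t)=t/\mu(t)$,
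\begin{equation}\label{eq:barrier}
t-nH>-y_1,\qquad h_n(t-nH)\geq H .
\end{equation}
Take $t=\rho/2$. Concavity gives $\mu(t)\leq n-u/2$, so $y_1\geq\rho u/(4n)$. Hence $B:=y_1S_1\gtrsim u$. We treat two cases, passing to subsequences.

If $u\leq n/2$, take $t=2\rho$ in \eqref{eq:barrier}. Then $n<\mu(t)\leq n+u$, so $H\geq4\rho/(3n)$ and $0<t-nH\leq2\rho u/n$. Since $h_n(0)=1/S_1\sim\rho/n$, concavity gives $S_2/S_1^2=h_n'(0)\gtrsim1/u$. Thus $y_1^2S_2\gtrsim B^2/u\to\infty$.

If $u>n/2$, then $B\gtrsim n$ and $y_1\geq\rho/8\to\infty$. Suppose $y_1^2S_2\leq E$ along a subsequence, with $E\geq1$ fixed. Then
\[
\Big|y_1\frac{g^{(n+1)}(iy_1)}{g^{(n)}(iy_1)}-B\Big|\leq\sum_k\frac{y_1^2}{y_k^2}\leq E .
\]
Apply Lemma \ref{lem:back}, with $m=n$ and $K=1$, to $z\mapsto g(y_1(z+n/B))$. It shows that $p(i)\leq2E$ for this function. But its roots are $-n/B-\xi^2/y_1$, and the number of these in a fixed bounded interval tends to infinity. This is a contradiction, so $y_1^2S_2\to\infty$. \qed

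\subsection{Proof of Theorem \ref{thm:count}}
Fix a large $r$. By reflection we may suppose $\sigma=1$, so $U(ir)=\beta(r)\geq0$. Let $z_1=re^{i\ell/r}$. Then $\Re z_1\geq r/2$. Each of the $N(r)$ roots satisfies $|z_1-\xi|\leq2\ell$ and $\xi^2/(r^2+\xi^2)\geq1/5$. By \eqref{eq:U} and \eqref{eq:count},
\[
U(z_1)\leq\beta(r)-\frac{rN(r)}{20\ell^2}<0 .
\]
So $U$ has a unique zero $z(r)=re^{i\theta}$ on the semicircle, and $\ell/r\leq\theta\leq\pi/2$. Consequently
\begin{equation}\label{eq:height}
\Im z(r)\geq2\ell/\pi,\qquad|z(r)-\xi|\leq2r\theta\leq\pi\Im z(r)
\end{equation}
for each of these roots.

By the strict monotonicity of $U$, the point $z(r)$ depends continuously on $r$. The number $z(r)F(z(r))$ is real, so it equals $r^2p(z(r))\geq\frac4{25}N(r)$, which tends to infinity. Hence every large integer $n$ is its value at some $r$, and $r\to\infty$ with $n$. For this $r$, the point $w=z(r)$ is the saddle of $(f,n,0)$. By \eqref{eq:V} and \eqref{eq:height},
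\[
Q\geq\frac{y^2}{r^2}\Re V\geq\frac{N(r)}{2\pi^4}\to\infty .
\]
Theorem \ref{thm:uniform} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:FR}}
\emph{The positive part.} Put $E(\pm r)=\pm(n_\pm(r)-\kappa r)$ and $e(r)=1+\sup_{|x|\leq2r}|E(x)|$. We first check that
\begin{equation}\label{eq:eb}
e(r)(1+|\beta(r)|)=o(r).
\end{equation}
Since $n_\pm(r)=O(r)$, we have $\beta(r)=\sum_{0<|\xi|\leq r}1/\xi+O(1)$. If $f$ has exponential type, this sum is bounded by Lindel\"of's theorem \cite[Chapter I]{Levin}, and \eqref{eq:eb} follows. In the other case partial summation gives
\[
\beta(r)=\int_2^r\frac{n_+(x)-n_-(x)}{x^2}\,dx+O(1)=o(\sqrt{\log r}),
\]
and \eqref{eq:eb} follows again.

Take $\ell=\big(re(r)/(1+|\beta(r)|)\big)^{1/2}$. Then $e(r)=o(\ell)$ and $\ell(1+|\beta(r)|)=o(r)$. So $N(r)\sim2\kappa\ell$, and \eqref{eq:count} holds. By \eqref{eq:height}, the saddle of $(f,n,0)$ satisfies $e(|w|)=o(y)$. Integration by parts gives
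\[
\omega=\sum_\xi\frac y{|w-\xi|^2}=\pi\kappa+o(1)+O\Big(\int_\R\frac{y|E(x)|}{|w-x|^3}\,dx\Big).
\]
The range $|x|\leq2|w|$ contributes $O(e(|w|)/y)=o(1)$. The rest contributes $o(1)$, because $E(x)=o(|x|)$. Thus $\omega\to\pi\kappa$, and Theorem \ref{thm:uniform} gives \eqref{eq:cos} with $C_n=1/\kappa$ and $D_n$ bounded.

\emph{The counterexample.} We use a small surplus of positive roots to create a drift, which carries a gap to the origin before differentiation can close it. For $j\geq4$ put $R_j=\exp(4^j)$ and $\ell_j=5R_j/2^j$. Take the nonzero integers together with the numbers $k\sqrt{\log k}$, $k\geq2$, and delete all points within distance $\ell_j$ of some $R_j$. Let $f$ be the square of the product $\prod(1-z/\xi)e^{z/\xi}$ over the remaining points. Then $f$ has order $1$ and $n_\pm(r)=2r+O(r/\sqrt{\log r})$. Each half-open unit interval contains at most four roots, counted with multiplicity.

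Write $R=R_j$, $\ell=\ell_j$, and $I=[R-\ell/2,R+\ell/2]$. For $t\in I$,
\[
F(t)=\sum_{|\xi|\leq2R}\frac1\xi+\sum_{|\xi|\leq2R}\frac1{t-\xi}+\sum_{|\xi|>2R}\frac{t}{\xi(t-\xi)} .
\]
In the first sum the integers cancel, the deletions contribute $O(\sum_i\ell_i/R_i)=O(1)$, and the double roots $k\sqrt{\log k}$ contribute $(4+o(1))\sqrt{\log R}$. The second sum is $O(\log(R/\ell))=O(j)$, and the third is $O(1)$. Hence, uniformly on $I$,
\[
F(t)=(4+o(1))2^j,\qquad|F'(t)|\leq8\sum_{i\geq0}(\ell/2+i)^{-2}=\frac{16+o(1)}{\ell}.
\]

Let $n_j=2\lfloor RF(R)/2\rfloor$ and $|x|\leq\ell/20$, and consider $P(t)=(t-x)F(t)-n_j$. On $I$ we have $P'\geq(4-\frac{16}5-o(1))2^j$. So $P$ increases by at least $(\frac25-o(1))2^j\ell$ on each half of $I$, while $|P(R)|\leq(\frac15+o(1))2^j\ell$. Therefore $P$ has a real root $t>x$ with $P'(t)>0$. By the last assertion of Lemma \ref{lem:factor} there is no saddle. Thus
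\[
Q(f,n_j,x)=0\qquad\text{for all large $j$ and all }|x|\leq\ell_j/20 .
\]

If \eqref{eq:cos} held along even $n$ with $D_n=O(1+|C_n|)$, then $f^{(n_j)}$ would be locally cosine at a bounded sequence of points. Along a subsequence, one of the two cases of Theorem \ref{thm:main} applies. Case (i) is impossible since $Q=0$. Case (ii) is impossible by Hurwitz's theorem, since $f$ has no simple root. \qed

\section{Proofs of the theorems in Sections \ref{sec:main2} and \ref{sec:main3}}\label{sec:uniform}

\subsection{Proof of Theorem \ref{thm:uniform}}\label{sec:pfuniform}
We may take $x=0$. Let $\phi(z)=\log f(z)-n\log z$ on $\HH$, and write $z=we^\tau$, so that $d\phi/d\tau=P(z)$. Our contour follows the path of steepest descent through $w$ until it leaves
\[
\Sigma=\{z\in\HH:\ e^{-1}<|z/w|<e,\ \sin(\arg z)>\delta/2\},
\]
and then follows circles to the real axis.

\emph{The central part.} For $|\sigma|\leq1/8$, the point $we^{\delta\sigma}$ is within $y/4$ of $w$ and lies in $\Sigma$. By \eqref{eq:local},
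\[
\phi(we^{\delta\sigma})-\phi(w)=\tfrac12V\delta^2\sigma^2(1+O(\sigma)).
\]
So there are an absolute $c_0>0$ and a holomorphic function $\sigma(q)=q+O(q^2)$ on $|q|\leq2c_0$, with $|\sigma(q)|\leq1/8$, for which the left side equals $V\delta^2q^2/2$. For real $|u|\leq c_0\sqrt Q$ put
\[
q=\frac{iu}{\delta\sqrt V},\qquad\tau(u)=\delta\sigma(q),\qquad z(u)=we^{\tau(u)} .
\]
Then $|q|=|u|/\sqrt Q$, and
\begin{equation}\label{eq:path}
\phi(z(u))=\phi(w)-u^2/2,\qquad P(z(u))\tau'(u)=-u .
\end{equation}

\emph{The outer parts.} Continue the path in both directions by the differential equation in \eqref{eq:path}. Since $\phi$ is bounded on $\overline\Sigma$ and $P$ vanishes only at $w$, the path first meets $\partial\Sigma$ at finite parameters $u_-<0<u_+$.

By \eqref{eq:local}, $|\phi(z)-\phi(w)|\lesssim Q|z-w|^2/y^2$ on $\DD$. Hence $|z(u)-w|\gtrsim y$ for $|u|\geq c_0\sqrt Q$. For these $u$, \eqref{eq:lower} gives $|P(z(u))|\gtrsim|V|\delta=Q/\delta$, and therefore
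\begin{equation}\label{eq:outer}
|\tau'(u)|\lesssim\delta|u|/Q,\qquad|\tau(u)|\lesssim\delta u^2/Q .
\end{equation}

\emph{The arcs.} As $u\to0$ we have $P(z(u))\sim iu\sqrt V$, and $\Re\sqrt V>0$. So $\Im P(z(u))$ has the sign of $u$ for small $u\ne0$. For $u\neq0$ the path lies in $\Omega$, and Lemma \ref{lem:circle} shows that this sign never changes. By \eqref{eq:path}, $\arg z(u)$ is then increasing in $u$.

Join $z(u_+)$ to the negative axis and $z(u_-)$ to the positive axis by arcs in $\overline\HH$ centered at $0$. By Lemma \ref{lem:circle},
\begin{equation}\label{eq:arc}
|f(z)z^{-n}|\leq|e^{\phi(w)}|e^{-u_\pm^2/2}\qquad\text{on the arcs.}
\end{equation}
Each arc subtends an angle $O(\delta u_\pm^2/Q)$. Indeed, if the path leaves $\Sigma$ through a ray, then by the monotonicity of $\arg z(u)$ it is the ray next to the half-axis in question. The angle is then $\arcsin(\delta/2)\leq\delta$. Otherwise $|\tau(u_\pm)|\geq1$, and $\delta u_\pm^2/Q\gtrsim1$ by \eqref{eq:outer}. In particular $|\tau|\lesssim\delta u_\pm^2/Q$ on the arcs.

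\emph{The integral.} Let $\Gamma$ be the resulting path from the positive to the negative axis. It lies in $|\Re\tau|\leq1$. We have $\omega=n\delta/|w|$, and $n\delta\geq n\delta^2\geq Q/2$ by \eqref{eq:V}. So $|s/(\omega w)|\leq2R/Q$ is small. Cauchy's formula on $\Gamma$ and its reflection gives
\[
\frac{f^{(n)}(s/\omega)}{n!}=I(s)+\overline{I(\bar s)},\qquad I(s)=\frac1{2\pi i}\int_\Gamma f(z)z^{-n}\,\Psi(\tau)\,d\tau,
\]
where $\Psi(\tau)=\big(1-se^{-\tau}/(\omega w)\big)^{-n-1}$. For $|\Re\tau|\leq1$,
\begin{equation}\label{eq:Psi}
|\Psi'/\Psi|\lesssim R/\delta,\qquad\Psi(0)=\exp\Big(\frac{\lambda s}\omega+O\Big(\frac{R^2}{n\delta^2}\Big)\Big)=e^{\lambda s/\omega}\big(1+O_R(1/Q)\big).
\end{equation}

The function $\sigma'(q)\Psi(\delta\sigma(q))/\Psi(0)$ is holomorphic and $O_R(1)$ on $|q|\leq3c_0/2$. It therefore equals $1+c_1q+O_R(|q|^2)$ on $|q|\leq c_0$, for some $c_1$. The linear term is odd in $u$ and integrates to zero. So the central part contributes
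\[
\frac{e^{\phi(w)}\Psi(0)}{2\pi\sqrt V}\int_{|u|\leq c_0\sqrt Q}e^{-u^2/2}\big(1+O_R(u^2/Q)\big)du=\frac{e^{\phi(w)}\Psi(0)}{\sqrt{2\pi V}}\big(1+O_R(1/Q)\big)
\]
to $I(s)$.

On the outer parts, \eqref{eq:outer} and \eqref{eq:Psi} give $|\Psi/\Psi(0)|\leq e^{O(Ru^2/Q)}\leq e^{u^2/4}$ once $Q/R$ is large. The same holds on the arcs with $u=u_\pm$. After division by $|e^{\phi(w)}\Psi(0)|$, these parts contribute at most a constant times
\[
\frac\delta Q\Big(\int_{c_0\sqrt Q}^\infty ue^{-u^2/4}\,du+\sum_\pm u_\pm^2e^{-u_\pm^2/4}\Big)\lesssim\delta e^{-cQ}=\frac{\sqrt Q\,e^{-cQ}}{\sqrt{|V|}} .
\]
Thus $n!\,I(s)=Ae^{\lambda s/\omega}(1+O_R(1/Q))$. Since $\lambda/\omega=\Re\lambda/\omega-i$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:strip}}
We use the contour above for $(f_0,n,0)$, and $\phi,p,U,M$ refer to $f_0$. By \eqref{eq:min}, $n\leq\log M(e|w|)-\log M(|w|)$. The right side is nondecreasing in $|w|$, so $|w|\to\infty$. Since $a=0$ we have $\log M(r)=o(r^2)$. Therefore
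\[
p(w)=n/|w|^2\to0,\qquad y^2=n\delta^2/p(w)\to\infty .
\]
On $\DD$ this gives $|\log\Pi|\lesssim\Delta^2p(w)\to0$. So replacing $f_0$ by $f$ multiplies the contribution of the central part by $1+o(1)$.

For $\Im z\geq0$ put $z^*=\Re z+i\sqrt{(\Im z)^2+\Delta^2}$. Then $|z^*-\xi|^2=|z-\xi|^2+\Delta^2$ for real $\xi$. Comparing factors gives
\begin{equation}\label{eq:star}
|f(z)|\leq|f_0(z^*)|\leq|f_0(z)|e^{\Delta^2p(z)/2}\qquad(z\in\HH).
\end{equation}
Let $z=z(u)$ lie on an outer part, so that $\Im z\gtrsim y$ and $|z-w|\gtrsim y$. By \eqref{eq:factor}, the modulus of $\phi'=P/z$ varies by a bounded factor on a disc of radius $cy$ about $z$ that omits $w$. The path from $w$ to $z$ has length at least $cy$ in this disc. Hence $u^2/2=\int|\phi'||dz|\gtrsim y|\phi'(z)|$, and
\[
p(z)\leq\frac n{|z|^2}+\frac{|\phi'(z)|}{\Im z}\lesssim p(w)+\frac{u^2}{y^2}=o(u^2)
\]
uniformly. By \eqref{eq:star},
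\begin{equation}\label{eq:star2}
|f(z)z^{-n}|\leq|f_0(z^*)z^{-n}|\leq|e^{\phi(w)}|e^{-(1/2-o(1))u^2}.
\end{equation}

Both $|f_0|$ and the distance to $0$ increase along the segment from $z$ to $z^*$. So \eqref{eq:star2} shows that the segment lies in $\Omega$, and $U(z^*)$ has the sign of $U(z)$. As $z$ runs along one of the arcs, $z^*$ runs along a concentric circle in the same direction. By Lemma \ref{lem:circle}, $|f_0(z^*)|$ decreases along the way. Hence \eqref{eq:star2} holds on the arcs with $u=u_\pm$, and it replaces \eqref{eq:arc}. The outer parts and the arcs are negligible as before, so $f^{(n)}$ is locally cosine at $0$ with exponent $n/w$. \qed

\section{Proofs of Lemmas \ref{lem:back} and \ref{lem:transport}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:back}]
Put $z_j=iK-j/B$ and $e_j=F_j(z_j)-B$. Suppose $|e_{j+1}|\leq2E$, and write $z=z_{j+1}$. Since $F_{j+1}=F_j+F_j'/F_j$, \eqref{eq:pick} gives $|F_j(z)-B|\leq3E$. Hence $|F_j(z)|\geq|B|/2$ and $|F_j'(z)|\leq3E/K$. Also $|F_j''|\leq24E/K^2$ on the segment from $z$ to $z_j=z+1/B$. By Taylor's formula,
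\[
|e_j-e_{j+1}|\leq|F_j'(z)|\Big|\frac1B-\frac1{F_j(z)}\Big|+\frac{12E}{K^2B^2}\leq\frac{30E^2}{KB^2}\leq\frac Em .
\]
Downward induction from $|e_m|\leq E$ gives $|e_0|\leq2E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
We pass to subsequences freely, and write $B=B_n$, $m=m_n$. Let $k_n$ be a nonzero real multiple of $e^{-Bz}g_n(z)$. Then $e^{-Bz}g_n^{(m)}$ is a multiple of $(\partial+B)^mk_n$. If $B$ is bounded, we may assume that $B$ converges and $m$ is constant. The assertion follows because $\partial+B$ maps a translate of $\cos z$ to a nonzero multiple of another translate.

Now let $|B|\to\infty$ and $m/B^2\to T<\infty$. Then $m\Re(1/\lambda_n)-m/B\to0$. Under either of the two hypotheses, there is $K_0$ such that
\[
\limsup_{n\to\infty}|k_n'(iK)/k_n(iK)|\leq4\qquad\text{for every }K\geq K_0 .
\]
For the hypothesis on $g_n$ this holds because $|\tan z|\leq\coth1<2$ when $\Im z\geq1$. For the hypothesis on $g_n^{(m)}$ it follows from the same bound and Lemma \ref{lem:back} with $E=2$.

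Normalize so that $|k_n(iK_0)|=1$. By \eqref{eq:growth} we may assume $k_n\to k\not\equiv0$. Applying \eqref{eq:growth} at $iK$ with $K$ large shows that, for every $\eps>0$,
\begin{equation}\label{eq:mintype}
|k_n(z)|,\ |k(z)|\leq C_\eps e^{\eps|z|^2}\qquad(z\in\C,\ n\geq n_\eps).
\end{equation}

The function $e^{-Bz}g_n^{(m)}(z-m/B)$ is a multiple of $\Phi_n(\partial)k_n$, where
\[
\Phi_n(s)=\big((1+s/B)e^{-s/B}\big)^m\to e^{-Ts^2/2},\qquad|\Phi_n(s)|\leq e^{m|s|^2/(2B^2)} .
\]
By Cauchy's estimates, the $j$th coefficient of $\Phi_n$ is at most $(C/j)^{j/2}$ in modulus. By \eqref{eq:mintype}, $|k_n^{(j)}|\lesssim_\eps j!\,(C\eps/j)^{j/2}$ on compact sets. For small $\eps$ the product is dominated by a convergent geometric series. Hence
\[
\Phi_n(\partial)k_n\to\tilde k:=e^{-T\partial^2/2}k .
\]
The same estimates justify the rearrangement $e^{T\partial^2/2}\tilde k=k$. So $\tilde k\not\equiv0$, and $k$ is a multiple of $\cos(z-\psi)$ if and only if $\tilde k$ is. This proves both implications.
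\end{proof}

\section{Examples}\label{sec:ex}

We begin with even functions. Each root in $[r,2r]$ contributes at least $8/25$ to $v(r)$. So all three kinds of universality hold whenever $n_+(2r)-n_+(r)\to\infty$. An example is the function of order $0$ with roots $\pm e^{\sqrt k}$. For $\prod_k(1-z^2/4^k)$, on the other hand, $v$ is bounded and all three fail.

Next we consider conditions on gaps. Dominated convergence gives $\beta(r)=o(r)$ for every $f\in\LP$. If $f$ has order at most $1$, then for $0<\eps<1$,
\[
|\beta(r)|\leq|b|+r^\eps\sum_{\xi\neq0}|\xi|^{-1-\eps}=O(r^\eps).
\]
With $\ell=(r/(1+|\beta(r)|))^{1/2}$, condition \eqref{eq:count} reduces to $N(r)\to\infty$. Cosine Universality therefore holds for every $f\in\LP$ having a root in each interval of some fixed length. In order $1$ it is enough that, for some $\eps>0$, there is a root in $[x,x+|x|^{1/2-\eps}]$ whenever $|x|$ is large. A homogeneous Poisson process has this property almost surely, and it also satisfies the error bound in Theorem \ref{thm:FR}. So the convergence in \eqref{eq:cos} holds almost surely for the random function of \cite{PS}.

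Suppose now that $n_+$ and $n_-$ are regularly varying, with possibly different indices, at least one of which exceeds $1$. Write $\beta=b+\beta_+-\beta_-$, separating the positive and negative roots. By Karamata's theorem $\beta_\pm(r)\asymp n_\pm(r)/r$ if the corresponding index exceeds $1$, and $\beta_\pm(r)=O(r^\eps)$ for every $\eps>0$ otherwise. Hence, for large $r$, the side $\sigma$ selected by the sign of $\beta(r)$ has index greater than $1$, and $r|\beta(r)|\lesssim n_\sigma(r)$. With $\ell=\eps r$, the ratio in \eqref{eq:count} is eventually at least $c/\eps$. Letting $\eps\to0$ slowly proves Cosine Universality, however unbalanced the two sides are.

Finally, let $f$ be the Riemann $\Xi$-function. Its roots lie in a strip, $f_0$ is even, and the Riemann--von Mangoldt formula gives $n_+(2r)-n_+(r)\to\infty$ for $f_0$. Theorem \ref{thm:strip} thus recovers Cosine Universality for $\Xi$, due to Ki \cite{Ki}, from the location and number of its roots alone.

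\end{document}
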